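\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Xs}{X^{\mathrm{sym}}}
\newcommand{\rg}{\rho_{\mathrm{geom}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{The components of the $\SL(3,\C)$-character variety\\ of the Whitehead link group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
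We find all the algebraic components of the $\SL(3,\C)$-character variety of the Whitehead link group. There are four of them, each of dimension four. Two consist of reducible classes, one is the component discovered by Guilloux and Will, and the last is the geometric component, which we parametrise by explicit matrices. For $\PGL(3,\C)$ there are in addition sixteen isolated points, and the geometric component is rational.
\end{abstract}

\section{Introduction}

Let $M$ be a $3$-manifold. Spherical CR structures and flag structures on $M$ give representations of $\pi_1(M)$ in $\PGL(3,\C)$, and the character variety is the space in which these representations deform. When $M$ is hyperbolic, this variety is well understood near the hyperbolic holonomy \cite{MFP}, but global descriptions are scarce. The model case is the figure eight knot, studied in \cite{FGKRT} and \cite{HMP}. Its $\SL(3,\C)$-character variety has five components, three of which contain irreducible representations.

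We treat here the Whitehead link. With the convention $[g,h]=ghg^{-1}h^{-1}$, its group is
\begin{equation}\label{eq:pres}
\pi=\la a,b \mid [ba^{-3}b^2,a^{-1}b]\ra,
\end{equation}
and we write $\chi_3(\pi)=\Hom(\pi,\SL(3,\C))/\!/\SL(3,\C)$. The group $\pi$ maps onto $\pi'=\la a,b\mid a^3,b^3\ra$. Let $X_0\subset\chi_3(\pi)$ be the set of classes for which $a$ and $b$ are regular elements of order three. Guilloux and Will \cite{GW} proved that $X_0$ is a component of dimension $4$, by computing a tangent space at the spherical CR uniformisation of Parker and Will \cite{PW}. They left open the determination of the whole of $\chi_3(\pi)$.

The closest later work is due to Chen. In \cite{Ch1} he recovered from $X_0$ the classes with $\tr[a,b]\neq\tr[b,a]$, and gave equations for the remaining irreducible classes, which form the \emph{symmetric slice}. In \cite{Ch2} he described a Zariski open subset of this slice as a six-fold cover of an open subset of a hypersurface in $\C^5$. To our knowledge, neither the number of components of the slice nor their dimensions had been determined. We prove that it is irreducible, and obtain the complete list of components.

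\begin{theo}\label{thm:main}
The variety $\chi_3(\pi)$ has exactly four algebraic components, all of dimension $4$:
\begin{enumerate}
\item the set $X_{\rm tr}$ of classes of diagonal representations;
\item the closure $X_{\rm pr}$ of the set of classes having an irreducible summand of dimension two;
\item the Guilloux--Will component $X_0$;
\item the geometric component $X_1$, which contains the hyperbolic holonomy composed with the irreducible representation $\mathrm{PSL}(2,\C)\to\SL(3,\C)$.
\end{enumerate}
An irreducible class belongs to $X_1$ if and only if $\tr[a,b]=\tr[b,a]$. The intersection $X_0\cap X_1$ is the hypersurface of $X_0$ defined by this equation.
\end{theo}

In particular, every irreducible representation that does not factor through $\pi'$, for instance every faithful one, lies on the same component as the hyperbolic structure. Proposition \ref{pr:param} gives explicit matrices for a dense subset of $X_1$, and shows that $X_1$ is birational to a cyclic triple cover of $\C^4$. Unlike for a knot group, some representations of $\pi$ in $\PGL(3,\C)$ do not lift to $\SL(3,\C)$. We classify these as well.

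\begin{theo}\label{thm:pgl}
The $\PGL(3,\C)$-character variety of $\pi$ consists of four components of dimension $4$, the images of those of Theorem \ref{thm:main}, and of sixteen isolated points, which are the classes that do not lift. The image of $X_1$ is a rational variety.
\end{theo}

The irreducibility of the symmetric slice is proved in three steps, all by hand.
\begin{itemize}
\item On pairs of symmetric matrices the relation of $\pi$ amounts to three equations. Thus every component of the slice has dimension at least $4$, and subsets of dimension $3$ can be discarded.
\item Outside such a subset, and up to a symmetry of $\pi$, one meridian is the sum of a rank one matrix and a polynomial in the other.
\item In this normal form the relation reduces to two equations, which are linear in three of the unknowns.
\end{itemize}
The splitting into symmetric and asymmetric parts and the use of symmetric matrices come from \cite{Ch1}. Proposition \ref{pr:asym} and Lemma \ref{lem:sym} are therefore not new; we include short proofs.

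Section \ref{s:group} fixes a presentation of $\pi$. In Section \ref{s:char} we reduce Theorem \ref{thm:main} to Proposition \ref{pr:key}. Section \ref{s:normal} introduces the normal form, and Section \ref{s:param} gives the parametrisation of $X_1$ and proves Proposition \ref{pr:key}. Theorem \ref{thm:pgl} is proved in Section \ref{s:pgl}.

\section{The Whitehead link group}\label{s:group}

\subsection{A presentation by meridians}
We use the generators $m=a^{-1}b$ and $n=a^{-2}b$, so that $a=mn^{-1}$ and $b=mn^{-1}m$. They are meridians of the two components of the link \cite[Section 2.3]{GW}. Set
\[
l=n^{-1}mnm^{-1}nmn^{-1}.
\]
In the free group we have $mlm=ba^{-3}b^2$. Hence
\begin{equation}\label{eq:rel}
\pi=\la m,n\mid ml=lm\ra,\qquad\text{where}\quad mnm^{-1}nm=nln.
\end{equation}

\begin{lem}\label{lem:aut}
The substitutions $\sigma:(m,n)\mapsto(n,m)$ and $\iota:(m,n)\mapsto(m^{-1},n^{-1})$ define automorphisms of $\pi$.
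\end{lem}
\begin{proof}
The relation is equivalent to $nmln=nlmn$, which reads
\[
nmn^{-1}mnm^{-1}nm=mnm^{-1}nmn^{-1}mn,
\]
and $\sigma$ exchanges the two sides. The word $l$ is a palindrome, so $\iota(l)=l^{-1}$.
\end{proof}

\subsection{The geometric representation}\label{ss:geom}
The holonomy $\pi\to\mathrm{PSL}(2,\C)$ of the complete hyperbolic structure has Zariski dense image, and sends $m$ and $n$ to parabolic elements with distinct fixed points. Composing it with the adjoint action on $\mathfrak{sl}(2,\C)$, we get an irreducible representation $\rg:\pi\to\SL(3,\C)$.

\section{The $\SL(3,\C)$-character variety}\label{s:char}

\subsection{Generalities}
All varieties are taken with their reduced structure. Points of $\chi_3(\pi)$ are conjugacy classes of semisimple representations, and the irreducible classes form an open subset over which the quotient is geometric \cite{LM}. When a representation is fixed, we denote an element of $\pi$ and its image by the same letter.

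A matrix is \emph{regular} if it has a cyclic vector. Every matrix commuting with it is then a polynomial in it. A non-regular $3\times3$ matrix is the sum of a scalar and a matrix of rank at most one.

\begin{theo}[Lawton \cite{Law}]\label{thm:law}
The class of a pair $(A,B)\in\SL(3,\C)^2$ is determined by the eight traces of $A^{\pm1}$, $B^{\pm1}$, $(AB)^{\pm1}$, $(A^{-1}B)^{\pm1}$ and by $\tr[A,B]$. The eight traces define a finite map of degree two from $\chi_3(F_2)$ onto $\C^8$. On the fibre through $(A,B)$, the ninth trace takes the values $\tr[A,B]$ and $\tr[B,A]$.
\end{theo}

Define
\[
K=mn-nm,\qquad \delta=\det K.
\]
We have $K=([m,n]-1)nm=a^{-2}(ab-ba)a^{-1}m$, and $\det(g-1)=\tr g-\tr g^{-1}$ for $g\in\SL(3,\C)$. Therefore
\[
\delta=\tr[m,n]-\tr[n,m]=\det(ab-ba)=\tr[a,b]-\tr[b,a].
\]
The function $\delta$ vanishes on reducible classes, since they have a summand of dimension one. It also vanishes at $[\rg]$, because each element in the image of $\rg$ has the eigenvalue $1$.

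\subsection{Reducible representations}\label{ss:red}
The abelianisation of $\pi$ is $\Z^2$. So $X_{\rm tr}$ is the image of $(\C^*)^4$ by a finite map: it is closed, irreducible and of dimension $4$.

Any other reducible class has the form $(\eta\otimes\rho')\oplus\eta^{-2}$, where $\eta\in\Hom(\pi,\C^*)\simeq(\C^*)^2$ and $\rho':\pi\to\SL(2,\C)$ is irreducible. The class determines $(\eta,[\rho'])$ up to finitely many choices. The irreducible $\SL(2,\C)$-characters of $\pi$ form a dense open subset of an irreducible surface \cite{Lan,ABL}. Hence $X_{\rm pr}$ is irreducible of dimension $4$.

\subsection{The classes with $\delta\neq0$}
The set $X_0$ is defined in $\chi_3(F_2)$ by $\tr a^{\pm1}=\tr b^{\pm1}=0$. It is the image of a product of two conjugacy classes, hence is irreducible. By Theorem \ref{thm:law} it has dimension $4$. In terms of the traces $z_1,\dots,z_4$ of $ab$, $a^{-1}b$, $a^{-1}b^{-1}$, $ab^{-1}$, one has on $X_0$ \cite[Section 5]{GW}
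\begin{equation}\label{eq:Delta}
\delta^2=(z_1z_3-z_2z_4)^2-4(z_1^3+z_2^3+z_3^3+z_4^3)+18(z_1z_3+z_2z_4)-27.
\end{equation}
In particular $\delta$ is not constant on $X_0$.

\begin{prop}[compare \cite{Ch1}]\label{pr:asym}
Every class in $\chi_3(\pi)$ with $\delta\neq0$ belongs to $X_0$.
\end{prop}
\begin{proof}
We begin with an identity. Let $m,n\in\SL(3,\C)$ be arbitrary, let $r=r_0+r_1m+r_2m^2$ with $r_i\in\C$, and put $E=mnm^{-1}nm-n(m^{-2}-r)n$. We claim that whenever $\{\alpha,\beta,\gamma\}=\{0,1,2\}$,
\begin{equation}\label{eq:id}
\tr\bigl(E\,(m^\alpha nm^\beta-m^\beta nm^\alpha)\bigr)=\pm\, r_\gamma\det(mn-nm),
\end{equation}
with a sign depending only on $(\alpha,\beta,\gamma)$. By density we may assume that $m$ and $r$ are diagonal, with entries $m_k$ and $r^{(k)}$. Then
\[
E_{ij}=\sum_k n_{ik}n_{kj}\bigl(m_im_jm_k^{-1}-m_k^{-2}+r^{(k)}\bigr).
\]
Let $\kappa=n_{13}n_{32}n_{21}-n_{12}n_{23}n_{31}$. If $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, then $m_im_jm_k=1$ gives $E_{ij}n_{ji}-E_{ji}n_{ij}=\kappa\, r^{(k)}$. The left side of \eqref{eq:id} is thus $\kappa$ times the determinant whose columns are the diagonals of $m^\beta$, $m^\alpha$ and $r$. This equals $\pm\kappa r_\gamma V$, where $V=(m_1-m_2)(m_2-m_3)(m_3-m_1)$. As $\det(mn-nm)=-\kappa V$, the claim follows.

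Now take a representation with $\delta\ne0$. It is irreducible, and $m$, $a$, $b$ are regular, for otherwise $K$ or $ab-ba$ would have rank at most two. So $l$ is a polynomial in $m$, and we may write $l=m^{-2}-r$ with $r$ as above. By \eqref{eq:rel} we have $E=0$, and \eqref{eq:id} gives $r=0$. Hence $ba^{-3}b^2=mlm=1$, that is $a^3=b^3$. By Schur's lemma this matrix is a scalar $\zeta$. Being regular, $a$ and $b$ have characteristic polynomial $x^3-\zeta$. Thus $\zeta=1$ and the class is in $X_0$.
\end{proof}

\subsection{The symmetric slice}
\begin{defi}
We denote by $\Xs$ the set of irreducible classes in $\chi_3(\pi)$ with $\delta=0$.
\end{defi}

\begin{lem}[compare \cite{Ch1}]\label{lem:sym}
An irreducible pair $(m,n)\in\SL(3,\C)^2$ with $\delta=0$ is conjugate to a pair of symmetric matrices. In particular $K$ has rank two.
\end{lem}
\begin{proof}
Transposing both matrices preserves the eight traces of Theorem \ref{thm:law}, and changes $\tr[m,n]$ into $\tr[n,m]$. So there is an invertible $J$ with $m^{\mathsf T}=JmJ^{-1}$ and $n^{\mathsf T}=JnJ^{-1}$. The matrix $J^{\mathsf T}$ has the same property, so $J^{\mathsf T}=\pm J$ by Schur's lemma. The sign is $+$ because the dimension is odd. Write $J=Q^{\mathsf T}Q$. Conjugation by $Q$ makes $m$ and $n$ symmetric. Then $K$ is skew-symmetric and non-zero, so it has rank two.
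\end{proof}

\begin{prop}\label{pr:lower}
Every component of $\Xs$ has dimension at least $4$.
\end{prop}
\begin{proof}
Irreducible pairs of symmetric matrices in $\SL(3,\C)$ form a smooth variety of dimension $10$. For such a pair the palindrome $l$ is symmetric, so $ml-lm$ is skew-symmetric. The set $Z$ of pairs that satisfy the relation is thus defined by three equations, and all its components have dimension at least $7$.

By Lemma \ref{lem:sym}, $Z$ maps onto $\Xs$. If $Q$ conjugates a point of $Z$ to another one, then $Q^{\mathsf T}Q$ is scalar by Schur's lemma. So the fibres are $\mathrm{SO}(3,\C)$-orbits, of dimension at most $3$. Given a component $Y$ of $\Xs$, choose a point of $Y$ lying on no other component. A component of $Z$ through a preimage of this point maps into $Y$, whence $\dim Y\geq 7-3$.
\end{proof}

The core of the paper is the following statement, proved in Sections \ref{s:normal} and \ref{s:param}.

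\begin{prop}\label{pr:key}
The variety $\Xs$ is irreducible of dimension $4$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_1$ be the closure of $\Xs$. It contains $[\rg]$. By Section \ref{ss:red} and Propositions \ref{pr:asym} and \ref{pr:key}, $\chi_3(\pi)$ is the union of $X_{\rm tr}$, $X_{\rm pr}$, $X_0$ and $X_1$, which are closed, irreducible and of dimension $4$. They are distinct: only on $X_0$ does $\delta$ not vanish identically, only $X_0$ and $X_1$ contain irreducible classes, and $X_{\rm pr}$ contains non-diagonal ones. So they are the components, and the irreducible classes in $X_1$ are those of $\Xs$.

The set $X_0\cap\{\delta=0\}$ contains $X_0\cap X_1$ and has pure dimension $3$. The reducible classes in $X_0$ form a set of dimension at most one, because an irreducible pair of $2\times2$ matrices with given eigenvalues is determined up to conjugacy by the trace of its product. Irreducible classes are therefore dense in $X_0\cap\{\delta=0\}$, and this set is contained in $X_1$.
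\end{proof}

\begin{rem}
The open subset $\{\delta\ne0\}$ of $\chi_3(\pi)$ is an unramified double cover of an open subset of $\C^4$, so it is smooth. It contains the point examined in \cite{GW}, where all $z_i$ equal $3$ and $\delta^2=-135$.
\end{rem}

\section{Cyclic vectors and a normal form}\label{s:normal}

\subsection{Four open subsets}
For a representation with class in $\Xs$, let $v$ span the kernel of $K$, and put $v'=mnv=nmv$.

\begin{defi}
We denote by $U\subset\Xs$ the set of classes for which $v$ is a cyclic vector of $m$.
\end{defi}

Since $K$ has constant rank, $U$ is open in $\Xs$. The automorphisms $\sigma$ and $\iota$ act on $\Xs$. The first changes $K$ into $-K$. The second changes it into $m^{-1}n^{-1}Kn^{-1}m^{-1}$, whose kernel is spanned by $v'$. So the four open sets $U$, $\sigma U$, $\iota U$, $\sigma\iota U$ are defined by the four conditions ``$v$ (or $v'$) is cyclic for $m$ (or $n$)''.

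\begin{lem}\label{lem:cover}
These four open sets contain $[\rg]$. The complement of their union in $\Xs$ has dimension at most $3$.
\end{lem}
\begin{proof}
For $\rg$, the vector $v$ spans the centraliser of $g=m^{-1}n^{-1}mn$ in $\mathfrak{sl}(2,\C)$. Let $\xi\in\mathbb{CP}^1$ be the fixed point of $m$. The non-cyclic vectors of $m$ form the Borel subalgebra fixing $\xi$. If $v$ were one of them, then $g$ would fix $\xi$. So would $n^{-1}mn$, and hence $n$, a contradiction. Thus $[\rg]\in U$. The same argument applies to $(n,m)$ and to the inverses.

Consider now a class outside the four sets. The subspaces
\[
H=\Span(v,mv),\qquad H'=\Span(v',m^{-1}v')=\Span(v',nv)
\]
are invariant under $m$, and $\Span(v,nv)$ is invariant under $n$. If $v$ were an eigenvector of $m$, then $mnv=nmv$ would show that $m$ is scalar on $\Span(v,nv)$, against irreducibility. Likewise $v$ is not an eigenvector of $n$. So $H$, $H'=nH$ and $\Span(v,nv)$ are planes, and irreducibility gives $H\neq\Span(v,nv)$. Hence $(v,mv,nv)$ is a basis, and $H\ne H'$.

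Write $v'=\alpha v+\beta mv+\gamma nv$. The line $H\cap H'$ is spanned by $e=v'-\gamma nv=\alpha v+\beta mv$, which is therefore an eigenvector of $m$. It follows that $\beta\neq0$, so $(v,nv,e)$ is also a basis. Now $m$ sends $v$ to $mv$, $nv$ to $v'$, and $e$ to a multiple of $e$ that is fixed by the condition $\det m=1$. Thus the matrix of $m$ in the basis $(v,mv,nv)$ is a rational function of $(\alpha,\beta,\gamma)$. By symmetry, so is that of $n$.
\end{proof}

\subsection{The normal form}
For $s=(s_1,s_2)\in\C^2$, let
\[
c(x)=x^3-s_1x^2+s_2x-1,\qquad A=\C[x]/(c).
\]
We write elements of $A$ as $f=f_0+f_1x+f_2x^2$, and set $\la f\ra=f_2$. The bilinear form $\la fh\ra$ is non-degenerate. Since $x^{-1}=x^2-s_1x+s_2$, we have
\begin{equation}\label{eq:res}
\la xf\ra=f_1+s_1f_2,\qquad \la x^{-1}f\ra=f_0.
\end{equation}
To a triple $(s,N,\Omega)$, with $N\in A$ and $\Omega\in A^\times$, we associate the endomorphisms of $A$
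\begin{equation}\label{eq:normal}
m(f)=xf,\qquad n(f)=Nf+\la\Omega f\ra\cdot1 .
\end{equation}
We call the triple a \emph{solution} if $n$ is invertible and $l$ commutes with $m$.

\begin{lem}\label{lem:normal}
Formula \eqref{eq:normal} defines a bijective morphism from the set of solutions with $\det n=1$ onto $U$.
\end{lem}
\begin{proof}
Consider a pair \eqref{eq:normal}. A non-zero invariant subspace is an ideal on which $f\mapsto\la\Omega f\ra$ does not vanish identically, so it contains $1$. The pair is thus irreducible. We have $K(f)=\la\Omega f\ra x-\la\Omega xf\ra$, whose kernel is spanned by the cyclic vector $v=\Omega^{-1}$. So a solution with $\det n=1$ gives a point of $U$. This point determines the triple: $c$ is the characteristic polynomial of $m$, the element $N$ is given by $nv=N(m)v$, and $\la\Omega f\ra=\tr\bigl(f(m)(n-N(m))\bigr)$.

Conversely, represent a point of $U$ by symmetric matrices. Choose $u\neq0$ orthogonal to $v$ and $mv$ for the standard bilinear form. Then $u^{\mathsf T}m^2v\ne0$, so the matrix $(u^{\mathsf T}m^{i+j}v)_{0\leq i,j\leq2}$ is invertible, and $u$ is cyclic for $m$. The skew-symmetric matrix $muu^{\mathsf T}-uu^{\mathsf T}m$ is non-zero and kills $v$, so it is proportional to $K$. After rescaling $u$, it equals $K$. Then $n-uu^{\mathsf T}$ commutes with $m$, and is a polynomial $N(m)$. Identify $A$ with $\C^3$ by $f\mapsto f(m)u$. The linear form $f\mapsto u^{\mathsf T}f(m)u$ can be written $\la\Omega f\ra$, which gives \eqref{eq:normal}. The form $\la\Omega fh\ra$ corresponds to the standard one, so $\Omega$ is invertible.
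\end{proof}

Multiplying $(N,\Omega)$ by a non-zero scalar multiplies $n$ by that scalar and leaves $l$ unchanged. Call a set of solutions \emph{negligible} if it is invariant under this scaling and has dimension at most $4$. Such a set contributes a subset of dimension at most $3$ to $U$.

A triple with $n$ invertible is a solution if and only if $mnm^{-1}nm=nLn$ for some $L\in A$, acting by multiplication. In that case $L=l$.

\begin{prop}\label{pr:eq}
Let $L\in A$. Put $P=NL$, $\lambda=N_2$, $\mu=P_2$ and $\nu=N_0$. The equation $mnm^{-1}nm=nLn$ is equivalent to the system
\begin{align}
N(P-xN)&=(\lambda x-\mu)\,\Omega,\tag{R1}\label{R1}\\
P_1&=\nu-s_1\mu,\tag{R2}\label{R2}\\
\la x^{-1}\Omega\ra&=-\mu-2N_1-s_1\lambda,\tag{R3}\label{R3}\\
\la L\Omega\ra&=s_2\mu-\lambda-2P_0.\tag{R4}\label{R4}
\end{align}
\end{prop}
\begin{proof}
Let $\alpha=\la x^{-1}\Omega\ra$ and $\beta=\la L\Omega\ra$. For $f\in A$ and $h=\Omega f$, we get from \eqref{eq:normal}
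\begin{align*}
mnm^{-1}nm(f)&=xN^2f+\la xh\ra(N+\alpha x)+\la Nh\ra x,\\
nLn(f)&=NPf+\la h\ra(P+\beta)+\la Ph\ra.
\end{align*}
With $\Lambda=N(P-xN)\Omega^{-1}$, the equation thus says that for all $h\in A$,
\[
\Lambda h=\la xh\ra(N+\alpha x)+\la Nh\ra x-\la h\ra(P+\beta)-\la Ph\ra.
\]
We test this on the basis $(1,x,x^{-1})$. For $h=1$ it gives $\Lambda=\lambda x-\mu$, which is \eqref{R1}. For $h=x$ and $h=x^{-1}$ it then becomes, by \eqref{eq:res},
\begin{align*}
\lambda x^2-\mu x&=N+\alpha x+(N_1+s_1\lambda)x-(P_1+s_1\mu),\\
\lambda-\mu(x^2-s_1x+s_2)&=\nu x-P-\beta-P_0.
\end{align*}
The first line is equivalent to \eqref{R2} and \eqref{R3}, the second to \eqref{R2} and \eqref{R4}.
\end{proof}

\subsection{Degenerate solutions}
\begin{lem}\label{lem:deg}
The solutions such that $\lambda=\mu=0$ or $N\notin A^\times$ form a negligible set.
\end{lem}
\begin{proof}
Both conditions are invariant under scaling. Suppose first that $\lambda=\mu=0$. Then $N=N_1x+\nu$ and $P=\nu x+P_0$, and \eqref{R1} says that $c$ divides $(N_1x+\nu)(P_0-N_1x^2)$.
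\begin{itemize}
\item If $N_1=0$, then $\nu\neq0$ as $n$ is invertible. So $P_0=0$ and $L=x$. Equations \eqref{R3} and \eqref{R4} read $\la x^{-1}\Omega\ra=\la x\Omega\ra=0$, and confine $\Omega$ to a line. With $s_1$, $s_2$ and $\nu$, this makes four parameters.
\item If $N_1\neq0$, the product equals $-N_1^2c$. Its constant term gives $\nu P_0=N_1^2$, so $(N_1,\nu)$ determines $s$. Equation \eqref{R3} confines $\Omega$ to a plane, and we again have four parameters.
\end{itemize}

Suppose next that $(\lambda,\mu)\neq(0,0)$ and that $N$ vanishes at a root $\xi$ of $c$. Evaluating \eqref{R1} at $\xi$ gives $\mu=\lambda\xi$, so $\lambda\ne0$. The data $(s,\xi,N)$, with $c(\xi)=N(\xi)=0$, depend on four parameters. They determine $P$, through $P_2=\lambda\xi$, \eqref{R2} and $P(\xi)=0$. Then \eqref{R1} determines $\Omega$ up to adding a multiple of $c/(x-\xi)$. This polynomial has constant term $\xi^{-1}\neq0$, so by \eqref{eq:res} the multiple is fixed by \eqref{R3}.
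\end{proof}

\subsection{The remaining solutions}
Assume now that $N\in A^\times$ and $(\lambda,\mu)\neq(0,0)$. Put $T=\Omega N^{-1}$ and $\ep=1+\la T\ra$. Then $n$ is multiplication by $N$ followed by the map $f\mapsto f+\la Tf\ra\cdot 1$, whose determinant is $\ep$. So $n$ is invertible if and only if $\ep\ne0$.

\begin{prop}\label{pr:sigma}
Under these assumptions, \eqref{R1}--\eqref{R4} hold if and only if there exists $k\in\C$ such that, with $t_1=\ep s_1+\lambda k$ and $t_2=\ep s_2+\mu k$,
\begin{equation}\label{eq:NPT}
\begin{aligned}
N&=\lambda x^2+\bigl(\ep\mu-\lambda(s_1+t_1)\bigr)x+\nu,\\
P&=\mu x^2+(\nu-s_1\mu)x+\ep\lambda-\mu t_2,\\
T&=(\ep-1)x^2+(s_1+\lambda k)x+t_2,
\end{aligned}
\end{equation}
and
\begin{equation}\tag{$\Sigma$}\label{Sigma}
\left\{
\begin{aligned}
\ep\lambda(s_1+t_1)-\nu t_2&=(\ep^2+\ep+1)\mu,\\
\ep\mu(s_2+t_2)-\nu t_1&=(\ep^2+\ep+1)\lambda.
\end{aligned}\right.
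\end{equation}
The number $k$ is then unique.
\end{prop}
\begin{proof}
Divide \eqref{R1} by $N$ and lift it to $\C[x]$. Looking at the coefficient of $x^3$, we see that it is equivalent to
\[
(\lambda x-\mu)T-P+xN=\lambda\ep\, c.
\]
Given \eqref{R2}, the coefficients of $x^2$, $x$ and $1$ yield
\[
N_1=\ep\mu-\lambda(T_1+\ep s_1),\qquad \lambda(T_0-\ep s_2)=\mu(T_1-s_1),\qquad P_0=\ep\lambda-\mu T_0.
\]
The middle equation means that $T_1=s_1+\lambda k$ and $T_0=\ep s_2+\mu k$ for a unique $k$. Hence \eqref{R1} and \eqref{R2} together are equivalent to \eqref{eq:NPT}. From \eqref{eq:res} and $x^2=x^{-1}+s_1x-s_2$ we then get
\begin{equation}\label{eq:moments}
\la x^{-1}T\ra=t_2,\quad \la T\ra=\ep-1,\quad\la xT\ra=t_1,\quad\la x^2T\ra=s_1t_1+s_2+\mu k.
\end{equation}
As $\Omega=NT$ and $L\Omega=PT$, equations \eqref{R3} and \eqref{R4} become
\begin{align*}
(\ep+1)N_1+\lambda(s_1+t_1)+\nu t_2+\mu&=0,\\
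(\ep+1)P_0+\mu^2k+\nu t_1+\lambda&=0.
\end{align*}
Substituting the values of $N_1$ and $P_0$, and using $\mu k=t_2-\ep s_2$, gives \eqref{Sigma}.
\end{proof}

\begin{lem}\label{lem:rank}
Let $D=(\ep+1)^2\lambda\mu-\nu^2$. Among the solutions with $N\in A^\times$ and $(\lambda,\mu)\ne(0,0)$, those with $\nu D=0$ form a negligible set.
\end{lem}
\begin{proof}
Scaling multiplies $(\lambda,\mu,\nu)$ by a constant and fixes $\ep$, so the set is invariant. By \eqref{eq:NPT}, a solution is determined by $(\lambda,\mu,\nu,\ep)$ and $(s_1,s_2,k)$. The system \eqref{Sigma} is linear in $(s_1,s_2,k)$, with matrix
\[
\begin{bmatrix}
\ep(\ep+1)\lambda&-\ep\nu&\ep\lambda^2-\nu\mu\\
-\ep\nu&\ep(\ep+1)\mu&\ep\mu^2-\nu\lambda
\end{bmatrix}.
\]
This matrix is non-zero, since $\ep\neq0$ and $(\lambda,\mu)\ne(0,0)$. Two of its minors are $\ep^2D$ and $\ep D'$, where $D'=\ep(\ep+1)\lambda\mu^2-\nu\lambda^2-\nu^2\mu$. The polynomial $D$ is irreducible. It does not divide $D'$, as one sees at $(\lambda,\mu,\nu,\ep)=(1,1,2,1)$. So the rank is one only on a set of dimension at most $2$, over which the solutions have dimension at most $2+2$. Over the rest of the hypersurface $\nu D=0$ the rank is two, and the solutions have dimension at most $3+1$.
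\end{proof}

\section{A parametrisation of $X_1$}\label{s:param}

We now write the solutions with $\nu D\neq0$ as matrices. Let $(\lambda,\mu,j,\ep)\in\C^4$ satisfy $(\ep+1)^2\lambda\mu\neq1$. Put $k=\ep j-1$, and let $(s_1,s_2)$ be the unique solution of the linear system
\begin{equation}\label{eq:lin}
\left\{
\begin{aligned}
(\ep+1)\lambda s_1-s_2&=(\ep+j+1)\mu-k\lambda^2,\\
(\ep+1)\mu s_2-s_1&=(\ep+j+1)\lambda-k\mu^2.
\end{aligned}\right.
\end{equation}
Define
\[
M=\begin{bmatrix}0&0&1\\1&0&-s_2\\0&1&s_1\end{bmatrix},\qquad
G=\begin{bmatrix}1&0&0\\ \ep s_2+\mu k&\ep&\ep s_1+\lambda k\\0&0&1\end{bmatrix}
\Bigl(\lambda M^2-\bigl(s_2+(j+1)\mu\bigr)M+I\Bigr),
\]
and
\[
\mathcal V=\bigl\{(\lambda,\mu,j,\ep,\tau)\in\C^5:\ (\ep+1)^2\lambda\mu\ne1,\ \tau^3\det G=1\bigr\}.
\]

\begin{prop}\label{pr:param}
The variety $\mathcal V$ is irreducible of dimension $4$. At each of its points, $(m,n)=(M,\tau G)$ defines a representation of $\pi$. The resulting morphism $\Phi:\mathcal V\to\chi_3(\pi)$ maps a dense open subset of $\mathcal V$ injectively onto a dense subset of $U$.
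\end{prop}
\begin{proof}
We have $\det G=\ep F$, where $F$ is a regular function on the set $\{(\ep+1)^2\lambda\mu\neq1\}$. When $\lambda=\mu=0$ we find $s_1=s_2=0$ and $F=1$. So $\det G$ vanishes to order exactly one along $\ep=0$, and it is not a cube in $\C(\lambda,\mu,j,\ep)$. Hence $\mathcal V$, an unramified cyclic triple cover of an open subset of $\C^4$, is irreducible.

Take $\nu=1$, $\ep\ne0$ and $k=\ep j-1$ in Proposition \ref{pr:sigma}. After division by $\ep$, the system \eqref{Sigma} becomes \eqref{eq:lin}. Its first equation turns the coefficient $N_1$ in \eqref{eq:NPT} into $-s_2-(j+1)\mu$. By \eqref{eq:moments}, $M$ and $G$ are the matrices in the basis $(x^{-1},1,x)$ of the pair \eqref{eq:normal} with $\Omega=NT$. Note that $N$ is invertible on $\mathcal V$, since $G$ is.

Let $\mathcal V^\circ\subset\mathcal V$ be the open set where $(\lambda,\mu)\neq(0,0)$ and $T\in A^\times$. It is non-empty, because $T=(\ep-1)x^2$ when $\lambda=\mu=0$. A solution with $\nu\ne0$ is, in a unique way, a multiple of one with $\nu=1$, the factor being $\tau=\nu$. So Propositions \ref{pr:eq} and \ref{pr:sigma} identify $\mathcal V^\circ$ with the set of solutions such that
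\[
\det n=1,\qquad N\in A^\times,\qquad(\lambda,\mu)\ne(0,0),\qquad\nu D\neq0.
\]
In particular the relation of $\pi$ holds on $\mathcal V^\circ$, hence on $\mathcal V$. By Lemma \ref{lem:normal}, $\Phi$ maps $\mathcal V^\circ$ injectively into $U$. By Lemmas \ref{lem:deg} and \ref{lem:rank}, the complement of the image in $U$ has dimension at most $3$. As $U$ is open in $\Xs$, Proposition \ref{pr:lower} shows that the image is dense in $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
By Proposition \ref{pr:param}, $U$ is irreducible of dimension $4$, and so are $\sigma U$, $\iota U$ and $\sigma\iota U$. These open subsets of $\Xs$ have a common point by Lemma \ref{lem:cover}, so they have the same closure. The complement of their union has dimension at most $3$. By Proposition \ref{pr:lower}, it contains no component of $\Xs$.
\end{proof}

It follows that $\Phi$ is a birational morphism from $\mathcal V$ to $X_1$.

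\begin{rem}
The point $(\lambda,\mu,j,\ep,\tau)=(1,0,0,-1,-1)$ gives the integral representation
\[
m=\begin{bmatrix}0&0&1\\1&0&1\\0&1&0\end{bmatrix},\qquad
n=\begin{bmatrix}-1&-1&-1\\1&2&3\\-1&-1&-2\end{bmatrix},\qquad l=m+m^{-1}-2I.
\]
\end{rem}

\section{Representations in $\PGL(3,\C)$}\label{s:pgl}

Let $C_3$ be the group of cube roots of unity. A representation of $\pi$ in $\PGL(3,\C)$ is given by a pair $(m,n)\in\SL(3,\C)^2$ such that $[m,l]\in C_3$, taken up to the action of $C_3^2$ by scalar multiplication. The scalar $[m,l]$ does not depend on the chosen pair, and it equals $1$ exactly when the representation lifts. The liftable classes thus form an open and closed subset of the character variety, isomorphic to $\chi_3(\pi)/C_3^2$.

\begin{prop}\label{pr:nolift}
There are exactly sixteen conjugacy classes of representations of $\pi$ in $\PGL(3,\C)$ that do not lift, and all of them are irreducible. They are given by the pairs $(m,n)$ of regular elements of order three for which $p=\tr(mn)^{\pm1}$ and $q=\tr(m^{-1}n)^{\pm1}$ satisfy one of the conditions
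\[
q=p^3-3p^2+3=0,\qquad p=q^3-3q^2+3=0,\qquad p-1=q^2-q-1=0.
\]
Each of these eight values of $(p,q)$ gives two classes.
\end{prop}
\begin{proof}
If $[m,l]$ is a scalar $\zeta\neq1$, then $m$ is conjugate to $\zeta m$. So $\tr m^{\pm1}=0$, and $m$ is regular of order three. The same holds for $n$, by Lemma \ref{lem:aut}.

Assume then that $m$ and $n$ are regular of order three, with $m$ diagonal. The commutator $[m,l]$ is a non-trivial scalar if and only if $l$ permutes the three axes cyclically. This holds if and only if both $l$ and $l^{-1}$ have zero diagonal. Indeed, these conditions give $l_{ij}l_{ji}=0$ for $i\ne j$ and $l_{12}l_{23}l_{31}+l_{13}l_{32}l_{21}=1$. We must therefore solve
\begin{equation}\label{eq:six}
\tr(l^{\pm1}m^i)=0\qquad(i=0,1,-1).
\end{equation}

Set $p=\tr mn$, $\bar p=\tr m^{-1}n^{-1}$, $q=\tr m^{-1}n$ and $\bar q=\tr mn^{-1}$; the bar is not complex conjugation. For $g$ regular of order three and $h$ traceless, the polarised Cayley--Hamilton identity reads
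\[
ghg=-g^{-1}h-hg^{-1}+\tr(gh)\,g+\tr(g^{-1}h)\,I.
\]
Applying it to $nm^{-1}n$ and then to $mnm$, we obtain
\[
l=-n^{-1}mn-nmn^{-1}-q(n^{-1}m^{-1}+m^{-1}n^{-1})+pq\,n^{-1}mn^{-1}+q^2n+\bar p\,n^{-1}m^{-1}n^{-1}.
\]
The same identity gives
\[
\tr(n^{-1}mnm)=p\bar q,\qquad \tr(n^{-1}m^{-1}n^{-1}m)=\bar p\bar q,\qquad \tr[m,n]+\tr[n,m]=p\bar p+q\bar q-3.
\]
Using also $\tr(g^2)=(\tr g)^2-2\tr g^{-1}$ in $\SL(3,\C)$, we find
\begin{align*}
\tr l&=q(p^2-\bar p),\\
\tr lm&=\bar q(\bar p^2-2p)+pq(\bar q^2-q),\\
\tr lm^{-1}&=(p\bar p-3)(q\bar q-3)+\bar p^3+q^3-6.
\end{align*}
Since $\iota(l)=l^{-1}$, the other three traces in \eqref{eq:six} are obtained by exchanging barred and unbarred letters. In particular \eqref{eq:six} implies $p^3-\bar p^3=q^3-\bar q^3$.

If $q\ne0=\bar q$, the first two equations force $p=\bar p=0$, and then $\tr l^{-1}m=3$, a contradiction. The case $\bar q\neq0=q$ is symmetric. If $q\bar q\neq0$, then $\bar p=p^2$ and $p=\bar p^2$, so $p^3=\bar p^3$. Hence $p^3=\bar p^3$ and $q^3=\bar q^3$ in all cases, including $q=\bar q=0$.

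The group $C_3^2$ multiplies $p$ and $q$ by independent cube roots of unity, and $\bar p$ and $\bar q$ by their inverses. Each orbit of solutions thus contains exactly one quadruple with $p=\bar p$ and $q=\bar q$. The system becomes
\[
pq(p-1)=0,\qquad pq(p+q^2-q-2)=0,\qquad (p^2-3)(q^2-3)+p^3+q^3=6,
\]
and its solutions are the eight listed in the statement.

By Theorem \ref{thm:law}, each solution comes from some pair $(m,n)$. Any such pair is irreducible, because $l$ permutes the eigenlines of $m$ cyclically. If $\delta$ were zero, Lemma \ref{lem:sym} would make $m$ and $l$ symmetric, and transposing $ml=\zeta lm$ would give $\zeta^2=1$. So $\delta\neq0$, and there are exactly two classes of pairs over each solution. They are distinguished by $\tr[m,n]$, which is invariant under $C_3^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pgl}]
Each of the four components of $\chi_3(\pi)$ is invariant under $C_3^2$, by the properties that distinguish them in the proof of Theorem \ref{thm:main}. Their images are thus the four components of the liftable part. Proposition \ref{pr:nolift} describes the rest.

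Let $\zeta\in C_3$. Replacing $\tau$ by $\zeta\tau$ in $\mathcal V$ multiplies $n$ by $\zeta$. Replacing $(\lambda,\mu)$ by $(\zeta\lambda,\zeta^{-1}\mu)$ changes $(s_1,s_2)$ into $(\zeta s_1,\zeta^{-1}s_2)$, and $(M,G)$ into the conjugate of $(\zeta M,G)$ by $\mathrm{diag}(\zeta,1,\zeta^{-1})$. So the birational map $\Phi$ is equivariant, and the function field of $X_1/C_3^2$ is $\C(\lambda^3,\lambda\mu,j,\ep)$.
\end{proof}

\begin{rem}
We have not decided whether $X_1$ itself is rational, and we have not described its intersections with $X_{\rm tr}$ and $X_{\rm pr}$.
\end{rem}

\end{document}
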